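\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\bL{{\mathbb L}}
\DeclareMathOperator{\inv}{inv}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\title[Classes of quasihomogeneous Hilbert schemes]{An elementary proof of the product formula for the classes of quasihomogeneous Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A. Buryak proved that the class of an irreducible component of the $(1,k)$-quasihomogeneous Hilbert scheme of points on the plane is a product of Gaussian binomial coefficients. We give a short proof based on linear algebra in the space of polynomials in one variable. It needs no smoothness, tangent weights, Bia{\l}ynicki-Birula decomposition or Young diagrams.
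\end{abstract}

\maketitle

\section{Introduction}

Let $(\C^2)^{[n]}$ be the Hilbert scheme whose points are the ideals of codimension $n$ in $\C[x,y]$. Fix an integer $k\ge 1$ and grade this ring by $\deg x=1$, $\deg y=k$. The graded ideals form a closed subvariety $(\C^2)^{[n]}_{1,k}$, called the quasihomogeneous Hilbert scheme. It is the fixed locus of the action of $\C^*$ induced by $t(x,y)=(tx,t^ky)$.

For $k=1$ A. Iarrobino and J. Yam\'eogo showed in \cite{IY} that each irreducible component of this variety has the same class as a product of Grassmannians. In \cite{Buryak} A. Buryak extended their formula to every $k$. A product formula for the generating series over all components, valid for any coprime positive weights, was obtained in \cite{BF,BFN}.

In this paper we give a simpler proof of Buryak's theorem. It consists of two lemmas, and the only result that we quote is the classical expansion \eqref{gauss} of a Gaussian binomial coefficient.

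\subsection{Grothendieck ring and Gaussian binomial coefficients}
We write $[X]$ for the class of a complex quasiprojective variety $X$ in the Grothendieck ring $K_0(\nu_{\C})$. The class depends only on the isomorphism type of $X$. It is additive under finite decompositions into locally closed subvarieties and multiplicative under products. We put $\bL=[\mathbb A^1]$.

For integers $r,s\ge 0$ we have (see \cite[Theorem 3.1]{Andrews})
\begin{gather}\label{gauss}
G(r,s)_q:=\prod_{i=1}^{r}\frac{1-q^{s+i}}{1-q^i}=\sum_{0\le t_1\le\ldots\le t_r\le s}q^{t_1+\ldots+t_r}.
\end{gather}

\subsection{The product formula}
Let $H=(d_0,d_1,\ldots)$ be a sequence of non-negative integers with sum $n$. Denote by $(\C^2)^{[n]}_{1,k}(H)$ the variety of graded ideals $I$ such that $\dim(\C[x,y]/I)_i=d_i$ for all $i$. The non-empty varieties of this form are the irreducible components of $(\C^2)^{[n]}_{1,k}$ (see \cite{Evain}), although we will not use this fact.

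Put $d_{-1}=0$, and let $\eta$ be the last index $i\ge -1$ with $d_i=\lfloor i/k\rfloor+1$. Put $\tau(i)=\lfloor (i+1)/k\rfloor-\lfloor i/k\rfloor$. This number is $1$ when $k$ divides $i+1$ and $0$ otherwise.

\begin{theorem}[{\cite[Theorem 1.2]{Buryak}}]\label{main}
For every $k\ge 1$ and every $H$ such that $(\C^2)^{[n]}_{1,k}(H)$ is non-empty, the following equality holds in $K_0(\nu_{\C})$:
\begin{gather*}
\left[(\C^2)^{[n]}_{1,k}(H)\right]=\prod_{i\ge\eta}G(d_i-d_{i+1}+\tau(i),\,d_{i+1}-d_{i+1+k})_{\bL}.
\end{gather*}
\end{theorem}

\subsection{Relation to earlier proofs}
The proof in \cite{Buryak} has two parts. The geometric part expresses the class as a sum over Young diagrams weighted by an arm-leg statistic. It relies on the smoothness of $(\C^2)^{[n]}$, the tangent weights found in \cite{ES1} and the Bia{\l}ynicki-Birula theorem \cite{BB}. The combinatorial part evaluates the sum by a generalized hook code and a simultaneous induction on two identities. A shorter evaluation was given by J. Huang, A. Senger, P. Wear and T. Wu in \cite[Section 3]{HSWW}. They pass from diagrams to border paths, Eulerian tours and departure words, and then apply a theorem on spanning trees from \cite{LW}. To obtain Theorem \ref{main} in this way one still needs the whole geometric part.

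We set $x=1$, so that a graded ideal becomes a flag in $\C[y]$. We show that every such flag is produced by a unique normalized recursion of the form $f_{j+1}=yf_j-\sum_l c_{l,j}f_l$. The coefficients are free, and their number is an inversion number of a word. This one lemma replaces both the geometric part and the passage from diagrams to words. The words are then counted by inserting their letters in decreasing order.

Several of the ingredients are known. Our cells are the usual Gr\"obner cells, which for $k=1$ are described in \cite{IY} in terms of linear systems on a line. The idea of taking the coefficients of the relations between generators as coordinates on a cell is found in the work of G. Ellingsrud and S. A. Str{\o}mme \cite{ES2} and of A. Conca and G. Valla \cite{CV}, see also \cite{Oszer}. Lemma \ref{cell} is a one-variable form of this idea, in which the theorems of Buchberger, Schreyer and Hilbert--Burch used in \cite{CV} are not needed. It is also analogous to the paving of Hessenberg varieties in \cite{Tymoczko}. The insertion in Lemma \ref{insertion} is a standard device from the theory of $q,t$-Catalan numbers, see \cite{Haglund,Loehr}. The relevance of \cite{Loehr} to the combinatorial part was already pointed out in \cite[Remark 2.1]{Buryak}.

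\subsection{Organization of the paper}
Section \ref{section:cells} divides $(\C^2)^{[n]}_{1,k}(H)$ into affine spaces indexed by words. In Section \ref{section:proof} we count the words and obtain Theorem \ref{main}.

\section{Cellular decomposition}\label{section:cells}

In this section we write the class of $X=(\C^2)^{[n]}_{1,k}(H)$ as a sum over words. From now on $X$ is assumed to be non-empty.

\subsection{Flags of polynomials}
Let $U_j\subset\C[y]$ be the space of polynomials of degree at most $j$. Put
\begin{gather*}
m_i=\lfloor i/k\rfloor+1-d_i\quad(i\ge -1),\qquad e_i=m_i-m_{i-1}\quad(i\ge 0).
\end{gather*}
The substitution $x=1$ identifies $\C[x,y]_i$ with $U_{\lfloor i/k\rfloor}$ and turns multiplication by $x$ into inclusion. Hence $X$ is the variety of sequences $F=(F_0,F_1,\ldots)$ of subspaces such that
\begin{gather}\label{flag}
F_i\subset U_{\lfloor i/k\rfloor},\qquad \dim F_i=m_i,\qquad F_i\subset F_{i+1},\qquad yF_i\subset F_{i+k}.
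\end{gather}
This identification respects the algebraic structure, because a family of graded quotients of $\C[x,y]$ is flat exactly when its graded pieces are vector bundles.

Since $X\ne\emptyset$, we have $0=m_{-1}\le m_0\le m_1\le\ldots$, and $m_i>0$ exactly when $i>\eta$. Fix $N\ge 1$ such that $d_i=0$ for all $i\ge kN$. For these $i$ we have $F_i=U_{\lfloor i/k\rfloor}$. In particular,
\begin{gather}\label{top}
m_i=N+1\quad\text{for } kN\le i<kN+k.
\end{gather}

\subsection{The word of a flag}
We call a word $w=(w_0,\ldots,w_N)$ in the letters $\eta+1,\ldots,kN$ \emph{admissible} if
\begin{itemize}
\item[(i)] its last letter is $kN$, and $w_{j+1}\le w_j+k$ for any two consecutive letters;
\item[(ii)] each letter $a$ occurs exactly $e_a$ times.
\end{itemize}
Let $W$ be the set of admissible words. From (i), (ii) and \eqref{top} we get
\begin{gather}\label{letters}
w_j\ge kj,\qquad |\{j\mid w_j\le i\}|=m_i\quad\text{for } 0\le i<kN+k.
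\end{gather}
By an \emph{inversion} of a word $w$ we mean a pair of positions $l<j$ with $w_j<w_l\le w_j+k$. Let $\inv(w)$ be the number of inversions.

For $F\in X$ and $0\le j\le N$ let $w_j$ be the smallest $i$ such that $F_i$ contains a polynomial of degree exactly $j$. The dimension of a space of polynomials is the number of different degrees of its non-zero elements. Therefore the word $w$ is characterized by the equalities
\begin{gather}\label{rank}
\dim(F_i\cap U_j)=|\{l\le j\mid w_l\le i\}|,\qquad i\ge 0,\quad 0\le j\le N.
\end{gather}
This word is admissible. Indeed, $F_{kN}=U_N$ and $F_{kN-1}\subset U_{N-1}$ give $w_j\le w_N=kN$. The inclusion $yF_i\subset F_{i+k}$ gives $w_{j+1}\le w_j+k$. Finally, \eqref{rank} with $j=N$ shows that each $a\le kN$ occurs $e_a$ times.

Let $X_w\subset X$ be the set of flags with word $w$. By \eqref{rank}, it is locally closed, and $X$ is the disjoint union of the $X_w$, $w\in W$.

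\subsection{Coordinates on a cell}

\begin{lemma}\label{cell}
For every $w\in W$ the variety $X_w$ is isomorphic to the affine space of dimension $\inv(w)$.
\end{lemma}

\begin{proof}
For $0\le j<N$ let
$$
S_j=\{l\mid 0\le l\le j,\ w_{j+1}<w_l\le w_j+k\}.
$$
Take any collection $c$ of complex numbers $c_{l,j}$, where $0\le j<N$ and $l\in S_j$. Define monic polynomials $f_j$ of degree $j$ by
\begin{gather}\label{recursion}
f_0=1,\qquad f_{j+1}=yf_j-\sum_{l\in S_j}c_{l,j}f_l.
\end{gather}
Put $F_i(c)=\langle f_j\mid w_j\le i\rangle$ for $i<kN+k$, and $F_i(c)=U_{\lfloor i/k\rfloor}$ for $i\ge kN$. Where both definitions apply, they give $U_N$.

The sequence $F(c)$ is increasing, and it satisfies the first two conditions in \eqref{flag} by \eqref{letters}. The last condition is obvious for $i\ge kN$. If $w_j\le i<kN$, then $j<N$, and \eqref{recursion} writes $yf_j$ as a combination of polynomials $f_l$ with $w_l\le w_j+k$. So $yf_j\in F_{i+k}(c)$. Thus $F(c)\in X$, and its word is $w$ because $\deg f_j=j$. We have obtained a morphism $c\mapsto F(c)$ from an affine space to $X_w$.

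Let us construct the inverse. Take $F\in X_w$. By comparing dimensions, $F(c)=F$ if and only if $f_j\in F_{w_j}$ for all $j$. This holds for $f_0=1$. Suppose that $j<N$ and that $f_l\in F_{w_l}$ for all $l\le j$. We claim that exactly one choice of the numbers $c_{l,j}$, $l\in S_j$, gives $f_{j+1}\in F_{w_{j+1}}$. By \eqref{rank}, for every $i$ we have
\begin{gather}\label{basis}
F_i\cap U_j=\langle f_l\mid l\le j,\ w_l\le i\rangle.
\end{gather}
Choose a monic polynomial $g\in F_{w_{j+1}}$ of degree $j+1$. Both $yf_j$ and $g$ lie in $F_{w_j+k}$, and their difference lies in $U_j$. Hence
$$
yf_j-g=\sum_{l\le j,\ w_l\le w_j+k}b_lf_l
$$
for some numbers $b_l$. By \eqref{basis}, the polynomial $f_{j+1}-g$ belongs to $F_{w_{j+1}}$ if and only if its expansion contains no $f_l$ with $w_l>w_{j+1}$. This means that $c_{l,j}=b_l$ for all $l\in S_j$, which proves the claim.

Hence the morphism is bijective. Its inverse is regular by induction on $j$. Indeed, the condition $f_{j+1}\in F_{w_{j+1}}$ is a linear system for the $c_{l,j}$ whose coefficients are, locally on $X_w$, regular functions. It has a unique solution at every point, so Cramer's rule applies.

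It remains to count the coordinates. Since $w_{j+1}\le w_j+k$, we have
\begin{align*}
\sum_{j<N}|S_j|&=|\{l\le j<N\mid w_l\le w_j+k\}|-|\{l\le j<N\mid w_l\le w_{j+1}\}|\\
&=|\{l<j\le N\mid w_l\le w_j+k\}|-|\{l<j\le N\mid w_l\le w_j\}|\\
&=\inv(w).
\end{align*}
Here all four sets consist of pairs $(l,j)$. In the first set we replaced the $N$ pairs $(l,l)$ by the $N$ pairs $(l,N)$, which satisfy the inequality because $w_l\le w_N$. In the second set we shifted $j$ by one.
\end{proof}

Summing over the cells, we obtain
\begin{gather}\label{sum}
[X]=\sum_{w\in W}\bL^{\inv(w)}.
\end{gather}

\begin{example}
Let $k=2$, $H=(1,1,2,1,1,0,\ldots)$ and $N=3$. The admissible words are $3456$, $4356$, $3546$ and $5346$. They have $0$, $1$, $1$ and $2$ inversions, so $[X]=(1+\bL)^2$. For the last word the recursion gives $f_1=y-c_{0,0}$ and $f_2=yf_1-c_{0,1}$. The corresponding cell consists of the ideals $(x^5,\ xy-c_{0,0}x^3,\ y^2-c_{0,0}x^2y-c_{0,1}x^4)$.
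\end{example}

\section{Proof of Theorem \ref{main}}\label{section:proof}

In this section we evaluate the sum \eqref{sum}. For $\eta<a\le kN$ let $W_a$ be the set of words in the letters $a,\ldots,kN$ that satisfy (i) and contain each of these letters $b$ exactly $e_b$ times. Put
$$
Z_a(q)=\sum_{w\in W_a}q^{\inv(w)}.
$$
Then $W_{\eta+1}=W$. The set $W_{kN}$ consists of one constant word of length $e_{kN}=1+d_{kN-1}$, so $Z_{kN}(q)=1$.

\begin{lemma}\label{insertion}
For $\eta<a<kN$ we have
$$
Z_a(q)=G(e_a,\,m_{a+k}-m_a-1)_q\,Z_{a+1}(q).
$$
\end{lemma}

\begin{proof}
Put $p=m_{a+k}-m_a$. For $F\in X$ the space $F_a$ is non-zero, so $F_{a+k}\supset F_a+yF_a\supsetneq F_a$. Thus $p\ge 1$.

Erasing all the letters $a$ from a word in $W_a$ gives a word in $W_{a+1}$. Indeed, the last letter is not erased, and if a segment $u,a,\ldots,a,v$ becomes $u,v$, then $v\le a+k<u+k$.

Conversely, fix $w'\in W_{a+1}$ and mark those of its letters that do not exceed $a+k$. By \eqref{top}, the number of marked letters is $m_{\min(a+k,kN)}-m_a=p$. Inserting $e_a$ letters $a$ into $w'$ preserves (i) if and only if each maximal block of new letters stands immediately before a marked letter. For the $r$-th new letter let $t_r$ be the number of marked letters to its left. The permitted insertions then correspond bijectively to the sequences
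$$
0\le t_1\le\ldots\le t_{e_a}\le p-1.
$$
The inversions between old letters do not change. Since $a$ is the smallest letter, a new inversion is the same thing as a marked letter together with a letter $a$ to its right. So the insertion increases $\inv$ by $t_1+\ldots+t_{e_a}$, and the lemma follows from \eqref{gauss}.
\end{proof}

By \eqref{sum} and Lemma \ref{insertion},
$$
[X]=Z_{\eta+1}(\bL)=\prod_{a=\eta+1}^{kN-1}G(e_a,\,m_{a+k}-m_a-1)_{\bL}.
$$
For $a=i+1$ the definition of the numbers $m_i$ gives
$$
e_a=d_i-d_{i+1}+\tau(i),\qquad m_{a+k}-m_a-1=d_{i+1}-d_{i+1+k}.
$$
Hence these are the factors of Theorem \ref{main} with $i+1<kN$. Each remaining factor is $G(e_{i+1},0)_{\bL}=1$. Theorem \ref{main} is proved.

\end{document}
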